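\documentclass[reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\e}{\mathrm e}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sumin}{\sum_{i=1}^n}
\newcommand{\inttau}{\int_0^\tau}
\newcommand{\RE}{\mathbf{RE}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{procedure}[theorem]{Estimation procedure}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the fast oracle inequality for the Lasso\\
in the Aalen multiplicative intensity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

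\begin{document}
\maketitle

\begin{abstract}
Lemler stated a fast oracle inequality for a weighted Lasso estimator of the whole
conditional intensity of a counting process. We give a short, self-contained proof for the
same estimator and the same data-driven weights. It uses Hoeffding's inequality, the
classical Bernstein inequality at one deterministic variance level, and the factorization of
a difference of squares. It needs no peeling, self-concordance or subdifferential calculus.
The resulting bound has leading constant one for the square root of the Kullback divergence.
The original statement is false as printed: we prove it under three restrictions, and show
by counterexamples that none of them can be dropped.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

To predict a survival time from thousands of gene expression levels, one needs an estimate
of the whole conditional intensity, and not only of a relative risk. Lemler \cite{Lem}
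proposed to estimate both factors of a Cox-type intensity at once, by a weighted Lasso
applied to the full likelihood. The main result of that paper, Theorem~4.3, is an oracle
inequality with a fast rate which does not assume that the Cox model holds. This note
simplifies its proof. All our references to \cite{Lem} are to the arXiv version.

\subsection{Framework}

For each individual $i=1,\dots,n$ we observe a covariate vector $Z_i$ and, on $[0,\tau]$, a
counting process $N_i$ and a predictable process $Y_i$ with values in $[0,1]$. The triples
are i.i.d., and all probabilities and expectations are conditional on the covariates. We
assume that $N_i$ has compensator
\[
\Lambda_i(t)=\int_0^t\lambda_0(r,Z_i)Y_i(r)\diff r,
\qquad\text{with}\qquad
A_0=\max_i\inttau\lambda_0(t,Z_i)\diff t<\infty,
\]
and we write $M_i=N_i-\Lambda_i$. The $N_i$ are independent and have continuous
compensators, so almost surely no two of them jump together. See \cite{ABGK} for background.

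\subsection{Previous results}

The proof in \cite{Lem} follows the scheme of Bickel, Ritov and Tsybakov \cite{BRT}, in
which the cone of the restricted eigenvalue condition widens as the leading constant
$1+\zeta$ approaches one. It compares two losses through Bach's self-concordance lemma
\cite{Bach}. It controls the noise by an empirical Bernstein inequality, derived from a
peeling bound of Hansen, Reynaud-Bouret and Rivoirard \cite{HRR}. Related results are
available for logistic regression \cite{Kwe}, Poisson regression \cite{IPR} and the Cox
partial likelihood \cite{HSYYZ}.

A second route, due to Koltchinskii, Lounici and Tsybakov \cite{KLT}, uses subdifferentials
to obtain leading constant one with a fixed cone; see \cite{EvdG} for general losses.
Ga\"iffas and Guilloux \cite{GG} follow it for additive hazards, again with an empirical
Bernstein inequality proved for the purpose.

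We borrow several standard ideas. Discarding the case where the estimator already beats its
competitor is as in \cite{KLT}. Passing to the largest coordinates of the error is as in
\cite{BRT}, and the entrywise perturbation of a Gram matrix is as in \cite{vdGB,Lem}.
Applying Bernstein's inequality both to a score and to its estimated variance is done for
Poisson data in \cite{IPR,Hunt}. Oracle inequalities for an unsquared loss appear, for
instance, in \cite{BT}.

\subsection{Our contribution}

The proof rests on two observations.

First, the predictable variations of the scores are the diagonal entries of the Gram matrix.
The proof has to control this matrix anyway, and doing so fixes these variations up to a
relative error $1/32$. The classical Bernstein inequality at a single level then justifies
the data-driven weights. No peeling is needed, and the constants in front of $\e^{-x}$ and
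$\e^{-y}$ in the probability bound become absolute.

Second, let $\hat K$ and $K$ be the losses of the estimator and of a competitor. If
$\hat K>K$, the definition of the estimator alone puts the error in a cone that does not
depend on $\zeta$. This leads to $\hat K-K\le m(\sqrt{\hat K}+\sqrt K)$, where $m$ is the
square root of the desired remainder. Dividing gives $\sqrt{\hat K}\le\sqrt K+m$, which
settles all values of $\zeta$ at once.

The statement printed in \cite{Lem} cannot be proved as it stands. It needs a condition
linking the cone to the spread of the weights, a lower bound on $\zeta$ in its quadratic norm
version, and a factor $1/A_0$ when $A_0$ is small. Section~\ref{sec:compare} lists every
difference between that statement and ours.

Section~\ref{sec:proc} defines the estimator and Section~\ref{sec:oracle} states the oracle
inequalities. Section~\ref{sec:conc} states the concentration bounds, and
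Section~\ref{sec:proofs} contains the proofs. The counterexamples are in the appendix, which
the proofs do not use.

\section{Estimation procedure}\label{sec:proc}

\subsection{The criterion and the two losses}

Let $\Phi(h)=\e^h-h-1$. Inside a sum over $i$, functions are evaluated at $(t,Z_i)$. The
criterion and the empirical Kullback divergence are
\[
C_n(\lambda)=-\frac1n\sumin\Big\{\inttau\log\lambda\diff N_i-\inttau\lambda Y_i\diff t\Big\},
\qquad
\widetilde K_n(\lambda_0,\lambda)=\frac1n\sumin\inttau
\Phi\Big(\log\frac{\lambda}{\lambda_0}\Big)\diff\Lambda_i .
\]
We also set $\|h\|_{n,\Lambda}^2=n^{-1}\sum_i\inttau h^2\diff\Lambda_i$ and
$\|h\|_{n,\infty}=\max_i\sup_{t\le\tau}|h(t,Z_i)|$. The function
$\Phi(h)/h^2=\int_0^1(1-r)\e^{rh}\diff r$ is increasing. Hence, if
$\|\log\lambda-\log\lambda_0\|_{n,\infty}\le\rho$,
\begin{equation}\label{eq:compare}
\rho'\|\log\lambda-\log\lambda_0\|_{n,\Lambda}^2
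\le\widetilde K_n(\lambda_0,\lambda)\le
\rho''\|\log\lambda-\log\lambda_0\|_{n,\Lambda}^2 ,
\end{equation}
where $\rho'=\Phi(-\rho)/\rho^2$ and $\rho''=\Phi(\rho)/\rho^2$.

\subsection{The weighted Lasso}

Take two dictionaries: functions $f_1,\dots,f_M$ of the covariates and functions
$\theta_1,\dots,\theta_N$ of time. List them in this order as $\varphi_1,\dots,\varphi_D$,
with $D=M+N$. We assume that $\ell_j=\|\varphi_j\|_{n,\infty}$ is finite for every $j$, and
put $L=\max_j\ell_j$. For $u=(\beta,\gamma)\in\mathbb R^M\times\mathbb R^N$, let
\[
\log\lambda_u=\sum_{j=1}^Du_j\varphi_j,\qquad
K(u)=\widetilde K_n(\lambda_0,\lambda_u),\qquad J(u)=\{j:u_j\ne0\}.
\]

Fix $x,y,\varepsilon,\tilde\varepsilon>0$ and $\nu,\tilde\nu\in(0,3)$ with $\Phi(\nu)<\nu$
and $\Phi(\tilde\nu)<\tilde\nu$. Put
\[
(x_j,z_j,\varepsilon_j,\nu_j)=
\begin{cases}
(x,\;x+\log M,\;\varepsilon,\;\nu)&\text{if }j\le M,\\
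(y,\;y+\log N,\;\tilde\varepsilon,\;\tilde\nu)&\text{if }j>M.
\end{cases}
\]
The weights $(w_1,\dots,w_D)=(\omega_1,\dots,\omega_M,\delta_1,\dots,\delta_N)$ of
\cite{Lem} can then be written
\begin{equation}\label{eq:weights}
w_j=2\sqrt{2(1+\varepsilon_j)\,a_j\Big(\hat V_j+\frac{x_j\ell_j^2}{\nu_j}\Big)\frac{z_j}{n}}
+\frac{2z_j\ell_j}{3n},
\qquad
\hat V_j=\frac1n\sumin\inttau\varphi_j^2\diff N_i ,
\end{equation}
where $a_j=(\nu_j/n)/(\nu_j/n-\Phi(\nu_j/n))\ge1$.

\begin{procedure}
Let $\rho>0$ be such that
$\Gamma(\rho)=\{u:\|\log\lambda_u-\log\lambda_0\|_{n,\infty}\le\rho\}$ is not empty. The
estimator is $\lambda_{\hat u}$, where $\hat u$ is any minimizer over $\Gamma(\rho)$ of
$C_n(\lambda_u)+\sum_jw_j|u_j|$.
\end{procedure}

Define the scores and the Gram matrix by
\[
\eta_j=\frac1n\sumin\inttau\varphi_j\diff M_i,\qquad
G_{jk}=\frac1n\sumin\inttau\varphi_j\varphi_k\diff\Lambda_i ,
\]
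so that $b^TGb=\|\sum_jb_j\varphi_j\|_{n,\Lambda}^2$. Substituting $N_i=M_i+\Lambda_i$ shows
that $C_n(\lambda_u)=K(u)-\eta^Tu$, up to a term that does not depend on $u$. Therefore
\begin{equation}\label{eq:basic}
K(\hat u)-K(u)\le\eta^T(\hat u-u)+\sum_jw_j\big(|u_j|-|\hat u_j|\big)
\qquad\text{for all }u\in\Gamma(\rho).
\end{equation}

\section{Oracle inequalities for a general intensity}\label{sec:oracle}

\subsection{The fast oracle inequality}

Let $s\in\{1,\dots,D\}$ and $r_0\ge3$. As in \cite{Lem}, the restricted eigenvalue condition
bears on the expected Gram matrix:
\[
\RE(s,r_0):\qquad
\kappa_0^2=\min_{|I|\le s}\
\inf_{b\ne0,\ \|b_{I^c}\|_1\le r_0\|b_I\|_1}\frac{b^T\E(G)b}{\|b_I\|_2^2}>0 .
\]
We use the notation
\[
\tilde\kappa^2=\frac{\kappa_0^2}{2A_0},\qquad
\pi_n=D(D+1)\exp\Big(-\frac{2n\tilde\kappa^4}{L^4(1+r_0)^4s^2}\Big),\qquad
R=\frac{\max_jw_j}{\min_jw_j}.
\]
The ratio $R$ is observable. Let $\bar w_j$ and $\bar R$ be the deterministic quantities
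obtained from $w_j$ and $R$ by replacing each $\hat V_j$ with its expectation.

\begin{theorem}\label{thm:main}
Assume $\RE(s,r_0)$. There is an event of probability at least
$1-4\e^{-x}-4\e^{-y}-\pi_n$ on which the following holds. If $r_0\ge1+8R$, then every
$u\in\Gamma(\rho)$ with $|J(u)|\le2s$ satisfies
\begin{equation}\label{eq:main}
\sqrt{K(\hat u)}\le\sqrt{K(u)}+\frac{16}{5}\,\frac{\|w_{J(u)}\|_2}{\kappa_0\sqrt{\rho'}} .
\end{equation}
On this event, the deterministic condition $r_0\ge1+9\bar R$ implies $r_0\ge1+8R$.
\end{theorem}

Squaring gives the two inequalities of \cite[Theorem~4.3]{Lem}. For $u=(\beta,\gamma)$, let
$d(u)$ be the larger of the numbers of nonzero coordinates of $\beta$ and of $\gamma$, and let
$T(u)=d(u)\max_jw_j^2/\tilde\kappa^2$.

\begin{corollary}\label{cor:main}
On the event of Theorem~\ref{thm:main}, if $r_0\ge1+8R$, then for every $\zeta>0$,
\begin{equation}\label{eq:KL}
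K(\hat u)\le(1+\zeta)\inf_{u\in\Gamma(\rho),\ d(u)\le s}\big\{K(u)+C\,T(u)\big\},
\end{equation}
and for every $\zeta$ with $1+\zeta>\rho''/\rho'$,
\begin{equation}\label{eq:norm}
\|\log\lambda_{\hat u}-\log\lambda_0\|_{n,\Lambda}^2\le(1+\zeta)
\inf_{u\in\Gamma(\rho),\ d(u)\le s}
\big\{\|\log\lambda_u-\log\lambda_0\|_{n,\Lambda}^2+C'\,T(u)\big\}.
\end{equation}
The constants are
\[
C=\frac{11}{A_0\,\rho'\zeta},\qquad C'=\frac{11}{A_0\,\rho'\,((1+\zeta)\rho'-\rho'')} .
\]
\end{corollary}

\subsection{Comparison with the original statement}\label{sec:compare}

Theorem~4.3 of \cite{Lem} asserts \eqref{eq:KL} and \eqref{eq:norm} for every $\zeta>0$, with
constants depending only on $(\zeta,\rho)$ and with no condition on $R$. It takes
$r_0=3+8\sqrt{d(u)}/\zeta$, which we read as $3+8\sqrt s/\zeta$ since $u$ varies. With this
$r_0$, Corollary~\ref{cor:main} gives the printed inequalities under the three restrictions
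below. None of them can be dropped.

\begin{enumerate}
\item[(a)] \emph{The weights satisfy $r_0\ge1+8R$, that is, $R\le\sqrt s/\zeta+1/4$.} The
proof in \cite{Lem} bounds $(Wb)^TG(Wb)$ by a multiple of $b^TGb$, where
$W=\operatorname{diag}(w)$. This fails for unequal weights, since $Gb$ may vanish while $GWb$
does not. In Example~\ref{ex:1}, \eqref{eq:KL} is false while $R$ tends to $2(1+r_0)$. So our
condition is the right one up to a numerical factor, which we do not claim to be optimal.

\item[(b)] \emph{For \eqref{eq:norm}, $1+\zeta>\rho''/\rho'$.} The proof in \cite{Lem} uses
this tacitly when it divides by $(1+\zeta)\rho'-\rho''$. Example~\ref{ex:2} shows that the
leading constant must grow exponentially with $\rho$.

\item[(c)] \emph{$A_0$ is bounded below, say $A_0\ge1$.} Then $C$ and $C'$ are bounded in
terms of $(\zeta,\rho)$. For small $A_0$ the corollary still holds, and Example~\ref{ex:3}
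shows that the factor $1/A_0$ in $C$ is needed.
\end{enumerate}

\begin{remark}[Condition (a) is a normalization]
Multiplying $\varphi_j$ by a constant $c_j>0$ multiplies $w_j$ by $c_j$. It changes neither
$\lambda_{\hat u}$ nor the set of sparse competitors, and $c_j=1/\bar w_j$ gives $\bar R=1$.
So Theorem~\ref{thm:main} applies with $r_0=10$ to any pair of dictionaries, with no condition
on the weights, once $\kappa_0$, $L$ and $w$ are computed in this scale. Conditions that take
the weights into account also appear in \cite{GG,Hunt}.
\end{remark}

\begin{remark}[Supports of size at most $s$]\label{rem:small}
The proof in \cite{Lem} applies $\RE(s,r_0)$ to $J(u)$, which may have $2s$ elements. If
$|J(u)|\le s$, then $r_0\ge4R$ is enough for \eqref{eq:main}. Even $r_0\ge3R$ is enough if
$\varepsilon,\tilde\varepsilon\ge1/10$ or if $x,y\ge A_0/3$. The last condition can be removed
by multiplying the two constants $4$ in the probability by $\e^{A_0/3}$; the corresponding
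constants computed in \cite{Lem} depend on $A_0$ too. Thus, for equal weights and
$|J(u)|\le s$, where these steps of \cite{Lem} are valid, every $r_0\ge3$ is allowed and (a)
is not needed.
\end{remark}

\begin{remark}[The term $\pi_n$]
Lemma~4.2 of \cite{Lem} is stated without proof, and its term $\tilde\pi_n$ keeps the size $M$
and the bound $L$ of the covariate dictionary alone. We count both dictionaries, and our $L$
bounds both. With this $L$, one has $\tilde\pi_n=2M^2\e^{-E}$ for an exponent $E$ at most a
quarter of ours. If $\tilde\pi_n<1$ and $N\le2M^4$, it follows that
$\pi_n\le12M^8\e^{-4E}\le\tilde\pi_n$. This covers the regime $N\approx n\ll M$ of \cite{Lem}.
\end{remark}

\section{Concentration inequalities}\label{sec:conc}

The only martingale bound we need is the classical Bernstein inequality (see \cite{vdG} for
results of this type). We recall its proof in Section~\ref{sec:proofs}.

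\begin{lemma}\label{lem:bern}
Let $H(t,Z)$ satisfy $\|H\|_{n,\infty}\le1$. Put $S=\sum_i\inttau H\diff M_i$ and
$V=\sum_i\inttau H^2\diff\Lambda_i$. Then for all $v,z>0$,
\[
\PP\big(S>\sqrt{2vz}+z/3,\ V\le v\big)\le\e^{-z}.
\]
\end{lemma}

The next proposition supplies the event of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:event}
Assume $\RE(s,r_0)$ and let $\Delta=\kappa_0^2/(2(1+r_0)^2s)$. With probability at least
$1-4\e^{-x}-4\e^{-y}-\pi_n$,
\[
\text{\rm(i)}\ \ \max_{j,k}|G_{jk}-\E G_{jk}|\le\Delta,\qquad
\text{\rm(ii)}\ \ |\eta_j|\le\tfrac35w_j\ \text{ for all }j,\qquad
\text{\rm(iii)}\ \ R\le\tfrac98\bar R .
\]
\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:bern}}

Let $0<\xi<3$. The variable $\exp(\xi S-\sum_i\inttau\Phi(\xi H)\diff\Lambda_i)$ is the
terminal value of the stochastic exponential of $\sum_i\int(\e^{\xi H}-1)\diff M_i$. This is a
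nonnegative local martingale started at $1$, so its mean is at most $1$. The power series of
$\Phi$ gives $\Phi(\xi H)\le H^2\xi^2/(2(1-\xi/3))$. By Markov's inequality,
\[
\PP\Big(S>\frac{\xi v}{2(1-\xi/3)}+\frac z\xi,\ V\le v\Big)\le\e^{-z}.
\]
Take $1/\xi=1/3+\sqrt{v/(2z)}$. \qed

\subsection{Proof of Proposition \ref{prop:event}}

\emph{The Gram matrix.} Since $0\le Y_i\le1$, the entry $G_{jk}$ is an average of $n$
independent variables, each confined to an interval of length at most $A_0L^2$. By Hoeffding's
inequality \cite{Hoe}, it deviates from its mean by more than $\Delta$ with probability at
most $2\exp(-2n\Delta^2/(A_0L^2)^2)$. There are $D(D+1)/2$ distinct entries, so (i) fails with
probability at most $\pi_n$.

Testing $\RE(s,r_0)$ on a basis vector gives $\kappa_0^2\le\E G_{jj}\le A_0\ell_j^2$. As
$r_0\ge3$,
\begin{equation}\label{eq:delta}
0<\Delta\le\E G_{jj}/32\le A_0L^2/32 .
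\end{equation}
We may assume $x,y\ge1$ and $\pi_n<1$, since otherwise there is nothing to prove. Then
\eqref{eq:delta} gives $\e D\le D(D+1)<\e^{n/512}$, and so
$z_j\le x_j(1+\log D)\le nx_j/512$.

\medskip\noindent
\emph{The scores.} Fix $j$. Let $S$ and $V$ be as in Lemma~\ref{lem:bern} for
$H=\varphi_j/\ell_j$, so that $S=n\eta_j/\ell_j$ and $V=nG_{jj}/\ell_j^2$. Put
\[
Q=n\hat V_j/\ell_j^2,\qquad \mu=\E V=\E Q,\qquad v=\tfrac{33}{32}\mu,\qquad
z=z_j,\qquad q=nx_j/\nu_j\ge170z .
\]
In this notation, \eqref{eq:weights} reads
\begin{equation}\label{eq:w}
\frac{nw_j}{2\ell_j}=\sqrt{2(1+\varepsilon_j)a_j(Q+q)z}+\frac z3 .
\end{equation}
By \eqref{eq:delta}, (i) implies $|V-\mu|\le\mu/32$, and in particular $V\le v$. Note that
$Q-V=\sum_i\inttau H^2\diff M_i$ and $H^4\le H^2$. Apply Lemma~\ref{lem:bern} to $\pm H$ and
to $\pm H^2$. Outside an event of probability at most $4\e^{-z}$, (i) implies
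\[
|S|\le B\quad\text{and}\quad|Q-V|\le B,\qquad\text{where }B=\sqrt{2vz}+z/3 .
\]
Summed over $j$, these probabilities give $4\e^{-x}+4\e^{-y}$.

Since $\sqrt{2vz}\le v/33+33z/2$, we have $B\le\mu/32+17z\le\mu/32+q/10$. Hence
\begin{equation}\label{eq:Q}
|Q-\mu|\le\mu/16+q/10 .
\end{equation}
Thus $Q+q\ge\frac{15}{16}\mu=\frac{10}{11}v$. By \eqref{eq:w},
$|S|\le B\le\sqrt{1.1}\,nw_j/(2\ell_j)$, which gives (ii). Also by \eqref{eq:Q},
$(Q+q)/(\mu+q)\in[0.9,1.1]$. So $w_j/\bar w_j\in[\sqrt{0.9},\sqrt{1.1}]$, which gives (iii).
\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

We work on the event of Proposition~\ref{prop:event}. The last assertion of the theorem
follows from (iii). Let $J=J(u)$ and $b=\hat u-u$. We may assume $K(\hat u)>K(u)$, since
otherwise \eqref{eq:main} is clear. By \eqref{eq:basic} and (ii),
\begin{equation}\label{eq:cone}
0<K(\hat u)-K(u)\le\frac85\sum_{j\in J}w_j|b_j|-\frac25\sum_{j\notin J}w_j|b_j| .
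\end{equation}
Hence $\|b_{J^c}\|_1\le4R\|b_J\|_1$.

Let $I$ index the $s$ largest $|b_j|$. As $|J|\le2s$, we have $\|b_J\|_1\le2\|b_I\|_1$ and
$\|b_J\|_2^2\le2\|b_I\|_2^2$. Therefore
\[
\|b\|_1\le(2+8R)\|b_I\|_1\le(1+r_0)\|b_I\|_1 .
\]
So $\RE(s,r_0)$ applies to $b$ and $I$, and $\|b\|_1^2\le(1+r_0)^2s\|b_I\|_2^2$. With (i),
\[
b^TGb\ge\kappa_0^2\|b_I\|_2^2-\Delta\|b\|_1^2
\ge\tfrac12\kappa_0^2\|b_I\|_2^2\ge\tfrac14\kappa_0^2\|b_J\|_2^2 .
\]
On the other hand, the triangle inequality and \eqref{eq:compare} give
\[
\sqrt{b^TGb}=\|\log\lambda_{\hat u}-\log\lambda_u\|_{n,\Lambda}
\le\big(\sqrt{K(\hat u)}+\sqrt{K(u)}\big)/\sqrt{\rho'} .
\]
Returning to \eqref{eq:cone} and using the Cauchy--Schwarz inequality,
\[
K(\hat u)-K(u)\le\frac85\|w_J\|_2\|b_J\|_2
\le\frac{16}5\,\frac{\|w_J\|_2}{\kappa_0\sqrt{\rho'}}
\Big(\sqrt{K(\hat u)}+\sqrt{K(u)}\Big).
\]
Divide by the last factor, which is positive. \qed

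\subsection{Proof of Corollary \ref{cor:main}}

Let $m$ be the last term of \eqref{eq:main}. Since $|J(u)|\le2d(u)$, we have
$m^2\le11\,T(u)/(A_0\rho')$. For $0<k<1+\zeta$, the Cauchy--Schwarz inequality gives
\[
(\sqrt k\,X+Y)^2\le(1+\zeta)\Big(X^2+\frac{Y^2}{1+\zeta-k}\Big).
\]
Taking $k=1$, $X=\sqrt{K(u)}$ and $Y=m$ yields \eqref{eq:KL}. By \eqref{eq:compare} and
\eqref{eq:main},
\[
\|\log\lambda_{\hat u}-\log\lambda_0\|_{n,\Lambda}
\le\sqrt{\rho''/\rho'}\,\|\log\lambda_u-\log\lambda_0\|_{n,\Lambda}+m/\sqrt{\rho'} ,
\]
so $k=\rho''/\rho'$ yields \eqref{eq:norm}. \qed

\subsection{Proof of Remark \ref{rem:small}}

If $|J|\le s$, take $I=J$ in Section~\ref{sec:pfmain}; then only $r_0\ge4R$ is needed. Next,
$|\eta_j|\le w_j/2$ as soon as $(1+\varepsilon_j)(Q+q)\ge v$, by \eqref{eq:w}. This holds if
$\varepsilon_j\ge1/10$, because $Q+q\ge\frac{10}{11}v$. It also holds if $x_j\ge A_0/3$:
then $q\ge nA_0/9\ge\mu/9$, and \eqref{eq:Q} gives $Q+q\ge\frac{15}{16}\mu+\frac1{10}\mu\ge v$.
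The coefficients in \eqref{eq:cone} become $3/2$ and $1/2$, so $4R$ becomes $3R$. Finally, if
$x<A_0/3$ then $4\e^{A_0/3}\e^{-x}>1$ and the probability bound is trivial; likewise for $y$.
\qed

\appendix
\section{Counterexamples to the printed statement}

In all three examples, $\tau=1$, $s=1$, $r_0=3+8/\zeta$, $Y_i\equiv1$,
$\tilde\varepsilon=\varepsilon$ and $\tilde\nu=\nu$. The $N_i$ are Poisson processes. The
covariates take each value of a finite set equally often, a configuration that has positive
probability under i.i.d.\ uniform sampling. The dictionaries are fixed and $n\to\infty$. Then
$K$ and $G$ are deterministic and do not depend on $n$, and $\pi_n,\tilde\pi_n\to0$. Moreover
$\sqrt n\,\eta$ converges in law to $\mathcal N(0,G)$, and each $\sqrt n\,w_j$ converges in
probability to a positive constant.

We take $y\ge x$, with $x$ so large that the printed statement and
Proposition~\ref{prop:event} each claim probability at least $3/4-o(1)$. This is possible also
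with the explicit constants computed in \cite{Lem}, which for $x,y\ge1$ are bounded in terms
of $\varepsilon$, $\nu$ and an upper bound on $A_0$.

We use two facts. If $\hat u$ lies, with probability tending to one, in a compact subset of
$\Gamma(\rho)$ on which $K$ has a unique minimizer, then $\hat u$ converges to it in
probability, by \eqref{eq:basic}. If $\hat u$ is interior to $\Gamma(\rho)$ and
$\hat u_j\ne0$, then
\begin{equation}\label{eq:stat}
\partial_jK(\hat u)=\eta_j-w_j\operatorname{sign}(\hat u_j).
\end{equation}

\subsection{Unequal weights}\label{ex:1}

Fix $\zeta$, $\rho$ and any candidate constant $C$ in \eqref{eq:KL}. Let $c=1+r_0$, let
$M\ge2c$ be even, and let $N=1$. The covariate $Z=(Z^1,\dots,Z^M)$ ranges over the vectors of
$\{-1,1\}^M$ with zero sum. Take
\[
f_j(Z)=1+Z^j,\qquad\theta_1\equiv c,\qquad\lambda_0\equiv\e .
\]
Then $A_0=\e$, and $u_0=(0,1/c)$ has one nonzero coordinate and $K(u_0)=0$.

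Let $P$ be the orthogonal projection of $\mathbb R^M$ onto the vectors with zero sum. For
$b=(\beta,\gamma)$,
\[
b^TGb=\e\Big\{\Big(c\gamma+\sum_j\beta_j\Big)^2+\frac M{M-1}\|P\beta\|_2^2\Big\}.
\]
If $\|\beta\|_1\le r_0|\gamma|$, then $|c\gamma+\sum_j\beta_j|\ge|\gamma|$. If
$\|b\|_1\le c|\beta_j|$, then $|(P\beta)_j|\ge(1-c/M)|\beta_j|\ge|\beta_j|/2$. So
$\RE(1,r_0)$ holds with $\kappa_0^2\ge\e/4$, that is, $\tilde\kappa^2\ge1/8$.

All the $\sqrt n\,\omega_j$ have the same limit $\omega_*$, where
$\omega_*^2=8(1+\varepsilon)(2\e+4x/\nu)(x+\log M)$. Choose $y>x$ such that
$\sqrt n\,\delta_1\to2c\,\omega_*$; then $R\to2c$. With probability tending to one,
$\delta_1>c\max_j\omega_j$, and this forces $\hat\gamma=0$. Indeed $\theta_1=(c/M)\sum_jf_j$,
so a nonzero $\gamma$ can be moved into $\beta$, which keeps the intensity and lowers the
penalty.

On $\{\gamma=0\}$, the function $K$ vanishes only at $\beta_*=(1/M,\dots,1/M)$. Its Hessian
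there is the positive definite matrix $\Sigma=\e(\mathbf 1\mathbf 1^T+\frac M{M-1}P)$. Hence
$\hat\beta\to\beta_*$. By \eqref{eq:stat}, with probability tending to one,
$\nabla_\beta K(\hat u)=\eta'-\omega$, where $\eta'=(\eta_1,\dots,\eta_M)$. Taylor's formula
at $\beta_*$ gives
\[
2nK(\hat u)=(1+o_P(1))\,n(\eta'-\omega)^T\Sigma^{-1}(\eta'-\omega)
\ge(1+o_P(1))\,\frac{M-1}{\e M}\,n\|P(\eta'-\omega)\|_2^2 .
\]
Since $\sqrt n\,P\omega\to0$, the right side converges in law to $\chi^2_{M-1}$. For large
$M$, and then large $n$, we get $nK(\hat u)\ge M/4$ with probability above $0.9$. But
\eqref{eq:KL} at $u_0$ would give
\[
nK(\hat u)\le32(1+\zeta)Cc^2\omega_*^2+o_P(1),
\]
and $\omega_*^2=O(\log M)$. This is a contradiction for large $M$.

\subsection{The leading constant for the quadratic norm}\label{ex:2}

Let $M=N=1$, $Z\in\{-1,1\}$, $f_1(Z)=Z$, $\theta_1\equiv1$ and $y=x$, so that $R=1$. For
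$\alpha>0$, let $\lambda_0=\e^\alpha$ on $[0,1/2]$ and $\lambda_0=\e^{-\alpha}$ on $(1/2,1]$,
and take $\rho=2\alpha$. Then $A_0=\cosh\alpha$, the matrix $G$ is $\cosh\alpha$ times the
identity, and $\Gamma(\rho)=\{|\beta|+|\gamma|\le\alpha\}$.

Up to an additive constant, $K(\beta,\gamma)=\e^\gamma\cosh\beta-\gamma\cosh\alpha$, so
$\hat u\to(0,\log\cosh\alpha)$. On the other hand,
\[
\|\log\lambda_{(0,\gamma)}-\log\lambda_0\|_{n,\Lambda}^2
=\cosh\alpha\,\big\{(\gamma-\alpha\tanh\alpha)^2+\alpha^2/\cosh^2\alpha\big\}.
\]
The remainder in \eqref{eq:norm} tends to zero. Comparing with $u=(0,\alpha\tanh\alpha)$, we
see that \eqref{eq:norm} requires
\[
\zeta\ge\alpha^{-2}\cosh^2\alpha\;(\alpha\tanh\alpha-\log\cosh\alpha)^2 .
\]
As $\rho\to\infty$, the right side is equivalent to $(\log2)^2\e^\rho/\rho^2$, while
$\rho''/\rho'\sim\e^\rho/\rho$.

\subsection{Small intensities}\label{ex:3}

Keep the covariates and dictionaries of Example~\ref{ex:2}, with $y=x$. Fix $\zeta$ and
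$\rho$, and let $\lambda_0\equiv A_0<1$. Then $G$ is $A_0$ times the identity,
$\tilde\kappa^2=1/2$ and $w_1=w_2$. Also $\hat u\to u_0=(0,\log A_0)$, so $\hat\gamma<0$ with
probability tending to one. By \eqref{eq:stat} and Proposition~\ref{prop:event}(ii),
$\partial_\gamma K(\hat u)\ge2w_2/5$ with probability at least $3/4-o(1)$. Taylor's formula at
$u_0$ then gives
\[
K(\hat u)\ge(1+o_P(1))\,\frac{2w_2^2}{25A_0}.
\]
Inequality \eqref{eq:KL} at $u_0$ reads $K(\hat u)\le2(1+\zeta)Cw_2^2$. Hence
$C\ge1/(25(1+\zeta)A_0)$, and $C$ cannot depend on $(\zeta,\rho)$ alone.

\end{document}
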